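\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\EPic}{EPic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cpr}{cpr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\U}{\mathrm U}
\newcommand{\Ho}{\mathrm H}
\newcommand{\M}{\mathrm M}
\newcommand{\B}{\mathrm B}
\newcommand{\EB}{\mathrm{EB}}
\newcommand{\XB}{\mathrm{XB}}
\newcommand{\GB}{\mathrm{GB}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ee}{\mathrm e}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
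\newcommand{\CC}{\mathbb C}

\title{Normal algebras, the Teichm\"uller class,\\
and the seven term exact sequence for infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite group $Q$ of operators on a commutative ring, a seven term exact
sequence links the equivariant Brauer group, the crossed Brauer group and the
Teichm\"uller map. We show that the groups $Q$ for which this sequence holds over
every ring are precisely the virtually free ones. We also determine the least size
of the matrices needed to make an algebra with zero Teichm\"uller class
equivariant. Finally, when $Q$ is finitely generated or the ring is
finite-dimensional, we identify the crossed Brauer group with the torsion subgroup
of the generalized crossed Brauer group.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: 16H05, 16K50, 20E08, 20J06, 19A13

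\noindent Keywords and Phrases: Teichm\"uller class, normal algebra, crossed Brauer
group, equivariant Brauer group, virtually free group, generic matrices

\tableofcontents

\section{Introduction}

Let $Q$ be a group that operates by ring automorphisms on a commutative ring $S$.
A {\em $Q$-normal $S$-algebra} $(A,\sigma)$ is a ring $A$ with center $S$ together
with a homomorphism $\sigma\colon Q\to\Out(A)$ that induces the given action on
$S$. It is {\em equivariant} when $\sigma$ lifts to a homomorphism $Q\to\Aut(A)$.
Extending work of Teichm\"uller \cite{T} and of Eilenberg and Mac Lane \cite{EM}
on fields, Huebschmann attaches to $(A,\sigma)$ a class in $\Ho^3(Q,\U(S))$, the
{\em Teichm\"uller class}. He proves that it vanishes if and only if the matrix
algebra $\M_{|Q|}(A)$ is equivariant \cite[Theorem 6.1]{H}. For {\em finite} $Q$
he deduces the exact sequence
\begin{equation}\label{seven}
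\begin{aligned}
0\to \Ho^1(Q,\U(S))&\to\EPic(S,Q)\to\Pic(S)^Q\stackrel{\omega}\to\Ho^2(Q,\U(S))\\
&\stackrel{\cpr}\longrightarrow\EB(S,Q)\stackrel{\res}\longrightarrow\XB(S,Q)
\stackrel{t}\longrightarrow\Ho^3(Q,\U(S))
\end{aligned}
\end{equation}
and a relative version with eight terms \cite[Theorems 10.1 and 17.2]{H}; see also
Fr\"ohlich and Wall \cite[Theorem 4.2]{FW}. Here $\EB(S,Q)$ and $\XB(S,Q)$ are the
Brauer groups of equivariant and of $Q$-normal Azumaya algebras. When $Q$ is
infinite, $\M_{|Q|}(A)$ is not an Azumaya algebra, and the argument breaks down. We
find the exact range of validity of these results, and we compute $\XB(S,Q)$ for
infinite $Q$.

\smallskip\noindent
(1) Let $N$ be a positive integer. According to Theorem \ref{size}, {\em
$\M_N(A)$ is equivariant for all $Q$-normal algebras $A$ with zero Teichm\"uller
class if and only if $Q$ is virtually free and the order of each finite subgroup of
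$Q$ divides $N$.} Thus $|Q|$ may be replaced by the least common multiple of the
orders of the finite subgroups when $Q$ is virtually free, and by nothing smaller.
For any other group no finite size will do.

\smallskip\noindent
(2) For central simple algebras of a fixed degree $n\ge2$ over fields on which $Q$
acts faithfully, Theorem \ref{degree} says that {\em the size $N$ always suffices if
and only if $Q$ acts on a tree with finite stabilizers and $\gcd(nN,|H|)$ divides $N$
for each finite subgroup $H$.} In particular, when $Q$ is finitely generated and not
virtually free, there is a $Q$-normal quaternion algebra with zero Teichm\"uller
class that is not Brauer equivalent to any equivariant algebra.

\smallskip\noindent
(3) {\em The sequence \eqref{seven} is defined and exact for all $S$ if and only if
$Q$ is virtually free}, and the same holds for the eight term sequence. For every
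other group there is a field over which no choice of the maps makes \eqref{seven}
exact. See Theorems \ref{exact} and \ref{converse} and Corollary \ref{eight}.

\smallskip\noindent
(4) The group $\XB(S,Q)$ embeds into the generalized crossed Brauer group of
Fr\"ohlich and Wall, and the two coincide for finite $Q$ \cite[Theorem 4.1]{FW},
\cite[Theorem 8.10]{H}. Theorem \ref{torsion} says that {\em $\XB(S,Q)$ is the
torsion subgroup of the generalized group whenever $Q$ is finitely generated or the
maximal spectrum of $S$ is noetherian of finite dimension.} The statement can fail
when neither hypothesis holds.

\smallskip\noindent
(5) Under the same hypotheses, Theorem \ref{weak} determines the invariant Brauer
classes that contain an algebra to which every member of $Q$ extends. It is asserted
in \cite[Corollary 4.21]{H} that, for finite $Q$, all invariant classes do.
Subsection \ref{counter} gives a counterexample with $|Q|=2$.

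\smallskip
Seven term sequences for arbitrary groups are known, but with other terms in place of
$\EB(S,Q)$ and $\XB(S,Q)$. Miyashita \cite{Mi} uses generalized crossed products. The
recent sequence of Antony and Ginosar \cite[Theorem A]{AG} involves graded Morita
classes of strongly graded algebras and classes of homomorphisms from $Q$ to Picard
groups of algebras. Crocker, Raeburn and Williams \cite{CRW} work with
$\mathrm C^*$-algebras, and Caenepeel, Van Oystaeyen and Zhang \cite{CVZ} treat
infinite groups by means of algebras without unit. In these settings one need not
produce an action of $Q$ on an algebra of finite rank, which is the issue here. The
result closest to (2) is that of Stulemeijer \cite[Section 6]{St} on semilinear
automorphisms of $\mathrm{SL}_N(D)$, for a division algebra $D$ over a local field;
our divisibility condition already occurs there. Popa \cite{Po} studies an analogous
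lifting problem for $\mathrm{II}_1$ factors. To our knowledge, the characterizations
in (1)--(5) are new.

The sufficiency in (1)--(3) combines crossed products with standard Bass--Serre
theory. The necessity rests on an algebra of generic matrices indexed by the edges of
a Cayley graph, together with the almost stability theorem of Dicks and Dunwoody. For
(4) and (5) we construct an invariant class in $K_0(A)$ by extracting an $n$th root.

\section{Preliminaries}

\subsection{Basics}\label{basics}

The notation is that of \cite{H}. Thus $\U(A)$ is the group of units of $A$, and an
unadorned $\otimes$ is taken over $S$. A {\em progenerator} is a finitely generated
projective generator. The Teichm\"uller class of $(A,\sigma)$ is the class of the
crossed $2$-fold extension
\begin{equation}\label{complex}
0\to\U(S)\to\U(A)\to\Aut(A)\times_{\Out(A)}Q\to Q\to1 .
\end{equation}
The structure $\sigma$ induces entrywise a normal structure $\sigma_N$ on $\M_N(A)$,
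and equivariance of $\M_N(A)$ always refers to $\sigma_N$.

Suppose that a group mapping onto $Q$ acts semilinearly on an $S$-progenerator $V$.
Conjugation then gives a normal structure on $\End_S(V)$, called {\em induced}. The
group $\XB(S,Q)$ consists of the $Q$-normal Azumaya algebras modulo these induced
ones. The group $\EB(S,Q)$ consists of the Azumaya algebras with an action of $Q$
extending that on $S$, modulo the algebras $\End_S(V)$ such that $Q$ itself acts
semilinearly on $V$. We use the following facts, which hold for every group $Q$.

\begin{enumerate}
\item[(a)] If the Teichm\"uller class of $(A,\sigma)$ is zero, there are a group
extension $\U(A)\rightarrowtail\Gamma\stackrel\pi\twoheadrightarrow Q$ and a
{\em crossed product} $C=\bigoplus_{q\in Q}Av_q$ with $\Gamma\subseteq\U(C)$ and
$v_q\in\pi^{-1}(q)$. Conjugation by $\gamma\in\Gamma$ preserves $A$ and represents
$\sigma(\pi\gamma)$. If $S|S^Q$ is a Galois extension with finite group $Q$ and $A$ is
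Azumaya, then $C$ is an Azumaya $S^Q$-algebra \cite[Section 5]{H}.
\item[(b)] The map $t$ is a homomorphism and $t\circ\res=0$. A $Q$-normal Azumaya
algebra is zero in $\XB(S,Q)$ if and only if it is of the form $\End_S(V)$ with an
induced structure \cite[Theorems 8.1 and 9.1]{H}.
\item[(c)] The first four terms of \eqref{seven} form an exact sequence. Here
$\omega[J]$ is the class of the extension of $Q$ by $\U(S)$ formed by the pairs
$(g,q)$, where $g$ is a $q$-semilinear automorphism of $J$
\cite[Subsection 3.6 and Section 10]{H}.
\end{enumerate}

An Azumaya algebra is {\em weakly $Q$-normal} if the action on $S$ of each member of
$Q$ extends to it. Its degree then takes finitely many values $d_j$, on the factors
$e_jS$ defined by invariant idempotents $e_j$. Let $d$ be a common multiple of the
$d_j$ and $V=\bigoplus_j(e_jS)^{d/d_j}$. Tensoring with $\End_S(V)$ makes the degree
constant and preserves the class in the Brauer group $\B(S)$, in $\XB(S,Q)$, or in
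$\EB(S,Q)$, as the case may be.

\subsection{The Goldman element}

For an Azumaya algebra $A$, the {\em Goldman element}
$\mathfrak g=\sum a_i\otimes b_i\in A\otimes A$ is characterized by the property that
$a\mapsto\sum a_iab_i$ is the reduced trace. It satisfies $\mathfrak g^2=1$ and
$\mathfrak g(a\otimes b)=(b\otimes a)\mathfrak g$, and for $A=\End_S(V)$ it is the
interchange of the two factors of $V\otimes V$ \cite[IV.4]{KO}. By uniqueness, it is
fixed by $\alpha\otimes\alpha$ for every ring automorphism $\alpha$ of $A$. The next
lemma records the naturality of Saltman's construction \cite{Sa}.

\begin{lem}\label{saltman}
If $A$ has constant degree $d$, then $A^{\otimes d}=\End_S(W)$ for a progenerator $W$
on which $\Aut(A)$ acts semilinearly, inducing the diagonal action on $A^{\otimes d}$.
Consequently $\XB(S,Q)$ and $\EB(S,Q)$ are torsion groups.
\end{lem}

\begin{proof}
The copies of $\mathfrak g$ in adjacent pairs of factors define a homomorphism from
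the symmetric group on $d$ letters to $\U(A^{\otimes d})$. Let $\varepsilon$ be the
image of the alternating sum of all permutations, and let
$W=A^{\otimes d}\varepsilon$. After a faithfully flat base change, $A=\End_S(V)$ with
$V$ free of rank $d$. Then $\varepsilon$ is the projection $V^{\otimes d}\to\Lambda^dV$
followed by a split injection, and $W=\Hom_S(\Lambda^dV,V^{\otimes d})$. By descent,
$W$ is a progenerator and $A^{\otimes d}=\End_S(W)$. Each $\alpha^{\otimes d}$ fixes
$\varepsilon$ and so acts on $W$. Hence $d$ annihilates the class of any normal or
equivariant structure on $A$.
\end{proof}

\subsection{Groups acting on trees}

Actions on trees are without inversions. A finite group acting on a tree fixes a
vertex, and a group acting freely on a tree is free \cite[Chapter I]{Se}. A virtually
free group, finitely generated or not, acts on a tree with finite stabilizers
\cite[Theorem IV.1.6]{DD}. We also need the following form of the almost stability
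theorem.

\begin{thm}[{Dicks and Dunwoody \cite[Theorem 5.4]{DD2}}]\label{almost}
Let $P=\ZZ Q\otimes_\ZZ P_0$ be an induced module and $d\colon Q\to P$ a derivation.
The set $P$, with the action $q\cdot c=qc+d(q)$, is the vertex set of a $Q$-tree.
\end{thm}

\begin{lem}\label{glue}
Let $Q$ act on a tree with finite stabilizers, and let $\pi\colon\Gamma\to Q$ be a
surjective homomorphism. Suppose given, for each finite subgroup $H$, a nonempty set
$\mathcal S_H$ of homomorphic sections $H\to\Gamma$ of $\pi$ such that
\begin{enumerate}
\item[\rm(i)] $\mathcal S_H$ is a single orbit under conjugation by $\ker\pi$;
\item[\rm(ii)] for $H'\subseteq H$, restriction maps $\mathcal S_H$ into
$\mathcal S_{H'}$;
\item[\rm(iii)] conjugation by $\gamma\in\pi^{-1}(q)$ carries $\mathcal S_H$ to
$\mathcal S_{qHq^{-1}}$.
\end{enumerate}
Then $\pi$ has a homomorphic section whose restriction to each finite $H$ lies in
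$\mathcal S_H$.
\end{lem}

\begin{proof}
Choose a subtree $T_0$ containing exactly one vertex of each orbit. Represent each
orbit of edges not met by $T_0$ by an edge $\epsilon$ joining $v$ to $t_\epsilon v'$,
where $v,v'\in T_0$ and $t_\epsilon\in Q$. By \cite[I.5.4]{Se}, $Q$ is generated by
the stabilizers $Q_v$, $v\in T_0$, and the $t_\epsilon$. The defining relations
identify the two copies of each edge stabilizer, directly for the edges of $T_0$ and
through conjugation by $t_\epsilon$ for the others.

By (i) and (ii) we can choose $s_v\in\mathcal S_{Q_v}$, by induction on the distance
from a base vertex of $T_0$, so that adjacent choices agree on the stabilizer of the
edge between them. For a remaining edge $\epsilon$, lift $t_\epsilon$ to
$\gamma\in\Gamma$. On $Q_\epsilon$, both $s_v$ and the $\gamma$-conjugate of $s_{v'}$
belong to $\mathcal S_{Q_\epsilon}$. By (i) they agree after a change of the lift
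$\gamma$. These choices respect the relations and so define a section. The last
assertion holds because each finite subgroup is conjugate into some $Q_v$.
\end{proof}

The following consequence is well known, cf. \cite[II.2.6]{Se}.

\begin{cor}\label{perm}
If $Q$ acts on a tree with finite stabilizers and the orders of its finite subgroups
divide $N$, then $Q$ acts on a set of $N$ elements with stabilizers that are free
groups. In particular, $Q$ is virtually free.
\end{cor}

\begin{proof}
Apply Lemma \ref{glue} to $\mathrm{Sym}(N)\times Q\to Q$, with $\mathcal S_H$ the set
of graphs of free actions of $H$. The stabilizer of a point is then torsion-free, so
it acts freely on the tree.
\end{proof}

\begin{lem}\label{cocycle}
Let $Q$ act on a set $\Omega$ with stabilizers that are free groups, and let
$\pi\colon\Gamma\to Q$ be a surjective homomorphism. There is a map
$b\colon Q\times\Omega\to\Gamma$ with
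\[
\pi b(q,i)=q,\qquad b(qq',i)=b(q,q'i)\,b(q',i).
\]
\end{lem}

\begin{proof}
We may assume that $\Omega=Qi_0$. Choose a homomorphic section $s$ of $\pi$ over the
stabilizer of $i_0$, and choose $\gamma_i\in\Gamma$ with $\pi(\gamma_i)i_0=i$. Put
$b(q,i)=\gamma_{qi}\,s\big(\pi(\gamma_{qi})^{-1}q\,\pi(\gamma_i)\big)\,\gamma_i^{-1}$.
\end{proof}

\section{Normal algebras with zero Teichm\"uller class}

\begin{thm}\label{size}
For a group $Q$ and an integer $N\ge1$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] For every commutative ring $S$ with a $Q$-action and every $Q$-normal
$S$-algebra $A$ with zero Teichm\"uller class, $\M_N(A)$ is equivariant.
\item[\rm(ii)] The same holds for the finite-dimensional central simple algebras over
fields on which $Q$ acts faithfully.
\item[\rm(iii)] The group $Q$ is virtually free, and the order of each finite subgroup
divides $N$.
\end{enumerate}
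\end{thm}

\begin{thm}\label{degree}
For a group $Q$ and integers $n\ge2$ and $N\ge1$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] For every field $K$ on which $Q$ acts faithfully and every $Q$-normal
central simple $K$-algebra $A$ of degree $n$ with zero Teichm\"uller class, $\M_N(A)$
is equivariant.
\item[\rm(ii)] The group $Q$ acts on a tree with finite stabilizers, and
$\gcd(nN,|H|)$ divides $N$ for each finite subgroup $H$.
\end{enumerate}
\end{thm}

The divisibility condition says that, for each prime $\ell$ dividing $n$, the
$\ell$-part of $|H|$ divides $N$. The proofs occupy the next three subsections.

\subsection{Construction of equivariant structures}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)} in Theorem \ref{size}]
By Corollary \ref{perm}, $Q$ acts on $\{1,\dots,N\}$ with stabilizers that are free
groups. Take $\Gamma$ and $C$ as in \ref{basics}(a), and $b$ as in Lemma
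\ref{cocycle}. In terms of the matrix units $E_{ij}$, put
\[
B_q=\sum_i b(q,i)E_{qi,i}\in\M_N(C).
\]
Then $B_1=1$ and $B_qB_{q'}=B_{qq'}$. Moreover $B_q=u_qv_q$, where
$u_q=\sum_ib(q,i)v_q^{-1}E_{qi,i}$ is a monomial matrix in $\GL_N(A)$. Hence
conjugation by the $B_q$ is an action of $Q$ on $\M_N(A)$ that lifts $\sigma_N$.
\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)} in Theorem \ref{degree}]
Take $C$ as in \ref{basics}(a). For a finite subgroup $H$, the subring
$C_H=\bigoplus_{h\in H}Av_h$ is central simple of degree $n|H|$ over $K^H$. For
$H'\subseteq H$, the centralizer of $K^{H'}$ in $C_H$ is $C_{H'}$, so $[C_H]$
restricts to $[C_{H'}]$ in $\B(K^{H'})$. Conjugation by $v_q$ carries $C_H$ onto
$C_{qHq^{-1}}$.

Let $b_H\in\B(K^H)$ be the sum of the $\ell$-primary components of $[C_H]$ over the
primes $\ell$ dividing $n$. These classes are again compatible with restriction and
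conjugation, and $b_{\{1\}}=[A]$. The index of $b_H$ divides the product of the
$\ell$-parts of $n|H|$ for $\ell\mid n$, and so it divides $nN$. Thus $b_H$ contains
an algebra $D_H$ of degree $nN$, and $D_H\otimes_{K^H}K$ is isomorphic to
$D=\M_N(A)$.

Let $\Delta$ be the group of automorphisms of $D$ whose restriction to $K$ lies in $Q$.
It maps onto $Q$. A section over $H$ is a semilinear action of $H$ on $D$. Let
$\mathcal S_H$ consist of the actions whose fixed algebra has class $b_H$. This set is
nonempty, because of $D_H$. The fixed algebras of two members have the same class and
the same degree, so they are isomorphic. Such an isomorphism extends to a
$K$-automorphism of $D$ that conjugates one action to the other. Conditions (ii) and
(iii) of Lemma \ref{glue} follow from the compatibility of the $b_H$. The lemma gives
a section $Q\to\Delta$, and this lifts $\sigma_N$ by the Skolem--Noether theorem.
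\end{proof}

\subsection{The generic normal algebra}\label{generic}

Fix $n\ge2$. Choose a surjection $\pi\colon F\to Q$ from a free group with basis
$\Sigma$ such that two distinct members $x_1,x_2$ of $\Sigma$ lie in $R=\ker\pi$. The
Cayley graph has vertex set $Q$ and, for $(q,x)\in Q\times\Sigma$, an edge
$\epsilon=(q,x)$ from $\epsilon^-=q$ to $\epsilon^+=q\pi(x)$. The group $Q$ acts freely
from the left on vertices and edges. Let $\partial\colon C_1\to C_0=\ZZ Q$ be the chain
complex of this graph and let $Z=\ker\partial$.

A word $f\in F$ describes a path from $1$ to $\pi(f)$, whose chain we write as $[f]$.
Then $[fg]=[f]+\pi(f)[g]$, and $Z=\{[r];\ r\in R\}$. Every derivation from $F$ to a
$Q$-module $M$ has the form $f\mapsto\delta[f]$ with $\delta\in\Hom_Q(C_1,M)$.

For each edge $\epsilon$, let $X_\epsilon$ be an $n\times n$ matrix of independent
variables, and let $\widetilde K$ be the field of rational functions over $\CC$ in all
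these variables. The group $Q$ acts on $\widetilde K$ by
${}^qX_\epsilon=X_{q\epsilon}$. Let $X(f)$ be the product of the matrices
$X_\epsilon^{\pm1}$ along the path of $f$, so that
$X(fg)=X(f)\,{}^{\pi(f)}X(g)$. The formula
\[
f*a=X(f)\;{}^{\pi(f)}a\;X(f)^{-1}
\]
therefore defines an action of $F$ on $\M_n(\widetilde K)$. The restriction of $X$ to
$R$ is a homomorphism, and $f*X(r)=X(frf^{-1})$ for $r\in R$. Define
\[
K_n=\CC\big(\tr X(r);\ r\in R\big),\qquad
A_n=\sum_{r\in R}K_nX(r)\subseteq\M_n(\widetilde K).
\]

\begin{prop}\label{An}
The group $Q$ acts faithfully on $K_n$. The algebra $A_n$ is central simple of degree
$n$ over $K_n$, and the action $*$ induces on it a $Q$-normal structure with zero
Teichm\"uller class.
\end{prop}

\begin{proof}
Since ${}^{\pi(f)}\tr X(r)=\tr X(frf^{-1})$, the field $K_n$ is stable under $Q$. The
translates $\tr X_{(q,x_1)}$ of $\tr X(x_1)$ are distinct, so the action is faithful.
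The generic matrices $X(x_1)$ and $X(x_2)$ generate the $\widetilde K$-algebra
$\M_n(\widetilde K)$, which thus has a basis $X(r_1),\dots,X(r_{n^2})$. The matrix
$(\tr X(r_ir_j))$ is invertible with entries in $K_n$. Hence the coordinates of every
$X(r)$ lie in $K_n$, and $A_n\otimes_{K_n}\widetilde K=\M_n(\widetilde K)$. So $A_n$
is central simple of degree $n$, and its reduced norm is the determinant.

The action $*$ preserves $A_n$, and $r\in R$ acts as conjugation by
$X(r)\in\U(A_n)$. This gives a $Q$-normal structure, together with a morphism of
crossed $2$-fold extensions from $0\to0\to R\to F\to Q\to1$ to \eqref{complex}. The
Teichm\"uller class thus comes from $\Ho^3(Q,0)=0$.
\end{proof}

The formula
$i\big(\sum z_\epsilon\epsilon\big)=\prod(\det X_\epsilon)^{z_\epsilon}$ defines a
$Q$-linear map $i\colon Z\to\U(K_n)$, with $i[r]=\det X(r)$.

\begin{prop}\label{retract}
There is a $Q$-linear map $\psi\colon\U(K_n)\to Z$ such that $\psi\circ i$ is the
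identity.
\end{prop}

\begin{proof}
The group $G=\prod_{q\in Q}\GL_n(\CC)$ operates on $\widetilde K$ by the substitutions
$X_\epsilon\mapsto g_{\epsilon^-}^{-1}X_\epsilon\,g_{\epsilon^+}$. They conjugate each
$X(r)$, $r\in R$, by $g_1$, and so they fix $K_n$ elementwise. Let $\mathcal P$ be the
set of irreducible polynomials $p$, taken up to scalars, such that the line $\CC p$ is
stable under $G$. The substitution by $g$ multiplies such a $p$ by a character
$\prod_q(\det g_q)^{w_q}$. Put $w(p)=\sum w_q\,q\in C_0$. Then
\[
w({}^qp)=q\,w(p),\qquad \det X_\epsilon\in\mathcal P,\qquad
w(\det X_\epsilon)=\partial\epsilon .
\]
A family in which all the $g_q$ are the same scalar matrix acts trivially, so $w(p)$
has augmentation zero.

We claim that there is a $Q$-map $c\colon\mathcal P\to C_1$ with $\partial c=w$ and
$c(\det X_\epsilon)=\epsilon$. The determinants form free orbits, on which this formula
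defines $c$. Let $p$ represent another orbit and let $H$ be its stabilizer. The group
$H$ permutes freely the finite nonempty set of edges whose variables occur in $p$, so
$H$ is finite. The chain $w(p)$ is fixed by $H$, and $H$ acts freely on the vertices.
Hence $w(p)=\sum_{h\in H}hw_0$ for some $w_0\in C_0$, necessarily of augmentation zero.
The graph is connected, so $w_0=\partial c_0$ for some $c_0\in C_1$. Setting
$c({}^qp)=q\sum_{h\in H}hc_0$ proves the claim.

Write $a\in\U(K_n)$ as $\lambda\prod p_j^{m_j}$, with $\lambda\in\CC$, distinct
irreducible polynomials $p_j$ and $m_j\ne0$. Since $G$ fixes $a$, it permutes the lines
$\CC p_j$. It does so through a finite product of copies of $\GL_n(\CC)$, a connected
algebraic group. Hence each $p_j$ lies in $\mathcal P$, and $\sum m_jw(p_j)=0$. Thus
$\psi(a)=\sum m_jc(p_j)$ lies in $Z$, and $\psi$ has the required properties.
\end{proof}

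\begin{rema}
The algebra $A_n$ is a variant of the algebra of generic matrices, cf. \cite{Pr}. For
finite groups, the relation module $Z$ is familiar from generic crossed products,
cf. \cite{Sn}.
\end{rema}

\subsection{From an equivariant structure to a tree}

\begin{prop}\label{phi}
If $\M_N(A_n)$ is equivariant, there is a $Q$-linear map $\varphi\colon C_1\to Z$ such
that
\begin{equation}\label{congr}
\varphi(z)-Nz\in nN\,Z\qquad\text{for all }z\in Z.
\end{equation}
\end{prop}

\begin{proof}
Let $\tau\colon Q\to\Aut(\M_N(A_n))$ lift the normal structure, and let $F$ act
entrywise on $\M_N(A_n)$ by $*$. For $x\in\Sigma$ choose $u_x\in\GL_N(A_n)$ such that
$\tau(\pi x)(a)=u_x(x*a)u_x^{-1}$ for all $a$. As $F$ is free, $u$ extends to $F$ so
that $u_{fg}=u_f\,(f*u_g)$. Then $\tau(\pi f)(a)=u_f(f*a)u_f^{-1}$ for all $f\in F$. For
$r\in R$ this automorphism is the identity, whence $u_rX(r)$ is a scalar
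$\lambda_r\in\U(K_n)$.

The reduced norm $f\mapsto\det u_f$ is a derivation $F\to\U(K_n)$. Write it as
$f\mapsto\delta[f]$ with $\delta\in\Hom_Q(C_1,\U(K_n))$. Taking determinants of
$nN\times nN$ matrices gives
\[
\delta[r]\cdot(i[r])^N=\lambda_r^{\,nN}.
\]
Hence $\psi\delta[r]+N[r]=nN\psi(\lambda_r)$, and $\varphi=-\psi\circ\delta$ satisfies
\eqref{congr}.
\end{proof}

\begin{prop}\label{tree}
If $n\ge2$ and a $Q$-linear map $\varphi\colon C_1\to Z$ satisfies \eqref{congr}, then
condition {\rm(ii)} of Theorem \ref{degree} holds.
\end{prop}

\begin{proof}
Let $m=nN$ and $P=C_1/mC_1$, an induced module. By \eqref{congr}, the image in $P$ of
$N[f]-\varphi[f]$ depends only on $\pi(f)$. This defines a derivation $d\colon Q\to P$
with $\partial d(q)=N(q-1)$ in $(\ZZ/m)Q$. Theorem \ref{almost} gives a $Q$-tree with
vertex set $P$. The map
\[
y\colon P\longrightarrow(\ZZ/m)Q,\qquad y(c)=N\cdot1+\partial c,
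\]
satisfies $y(qc+d(q))=q\,y(c)$. Its values have augmentation $N$, which is not zero
modulo $m$. If a subgroup $H$ fixes the vertex $c$, then $y(c)$ is a nonzero function
on $Q$ with finite support that is constant on the orbits of $H$. Hence $H$ is finite.
Summing the coefficients shows that $N$ is a multiple of $|H|$ in $\ZZ/m$, that is,
$\gcd(m,|H|)$ divides $N$. This applies to every finite subgroup, since each fixes a
vertex.
\end{proof}

The model for this argument is the treatment of groups of cohomological dimension one
in \cite[Section 5]{DD2}.

\begin{proof}[End of the proofs of Theorems \ref{size} and \ref{degree}]
Propositions \ref{An}, \ref{phi} and \ref{tree} show that (i) implies (ii) in Theorem
\ref{degree}. In Theorem \ref{size}, (i) plainly implies (ii). If (ii) holds, Theorem
\ref{degree} applies for every $n$. So $Q$ acts on a tree with finite stabilizers, and
taking $n=2|H|$ shows that $|H|$ divides $N$ for each finite subgroup $H$. Corollary
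\ref{perm} now gives (iii).
\end{proof}

\begin{cor}\label{kernel}
The sequence $\EB(K,Q)\to\XB(K,Q)\to\Ho^3(Q,\U(K))$ is exact for all fields $K$ with a
faithful $Q$-action if and only if $Q$ acts on a tree with finite stabilizers and, for
each prime $\ell$, its finite $\ell$-subgroups have bounded order. If $Q$ is finitely
generated and not virtually free, the quaternion algebra $A_2$ lies in the kernel of
$t$ but not in the image of $\res$.
\end{cor}

\begin{proof}
Over a field, the class of $A$ lies in the image of $\res$ if and only if some
$\M_N(A)$ is equivariant. If the condition on $Q$ holds, then for each $n\ge2$ some $N$
satisfies Theorem \ref{degree}(ii), and exactness follows. For the converse, apply
Propositions \ref{phi} and \ref{tree} to the algebras $A_\ell$.

If $A_2$ lies in the image of $\res$, then $Q$ acts on a tree with finite stabilizers.
When $Q$ is finitely generated, there is an invariant subtree with finitely many orbits
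of vertices. The finite subgroups then have bounded order, and $Q$ is virtually free by
Corollary \ref{perm}.
\end{proof}

\section{The seven term exact sequence}

Let $\ee\colon\U(S)\rightarrowtail\Gamma\stackrel\pi\twoheadrightarrow Q$ be a group
extension inducing the given action on $\U(S)$. An {\em $\ee$-module} is an
$S$-progenerator $V$ with a semilinear action of $\Gamma$ in which $\U(S)$ acts by
scalar multiplication. Conjugation then defines an action $\tau_V$ of $Q$ on
$\End_S(V)$.

Tensor products and duals of such modules correspond to sums and negatives of extension
classes. So the classes that admit a module form a subgroup
$\Ho^2_{\mathrm f}(Q,\U(S))$ of $\Ho^2(Q,\U(S))$. If $V$ and $V'$ are $\ee$-modules,
then $Q$ acts semilinearly on $\Hom_S(V',V)$. Therefore
\[
\cpr\colon\Ho^2_{\mathrm f}(Q,\U(S))\longrightarrow\EB(S,Q),\qquad
\cpr[\ee]=-[\End_S(V),\tau_V],
\]
is a well-defined homomorphism, and it is compatible with base change. For finite $Q$
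the crossed product of $S$ and $\ee$ is an $\ee$-module, so $\cpr$ agrees with the map
of \cite[Subsection 9.3]{H}.

\begin{thm}\label{exact}
For any group $Q$, the sequence \eqref{seven} with $\Ho^2_{\mathrm f}$ in place of
$\Ho^2$ is a complex, and it is exact except possibly at $\XB(S,Q)$. If $Q$ is
virtually free, then $\Ho^2_{\mathrm f}(Q,\U(S))=\Ho^2(Q,\U(S))$, and \eqref{seven} is
defined and exact.
\end{thm}

\begin{proof}
{\em Exactness at $\Ho^2_{\mathrm f}(Q,\U(S))$}: By \ref{basics}(c), the image of
$\omega$ consists of the classes $[\ee]$ that admit an $\ee$-module $J$ of rank one.
They lie in the kernel of $\cpr$, since $\End_S(J)=S$. Conversely, let $V$ be an
$\ee$-module and suppose that $\cpr[\ee]=0$. There are progenerators $V_1,V_2$ with
semilinear $Q$-actions and an equivariant isomorphism between
$E=\End_S(V\otimes V_1)$ and $\End_S(V_2)$. The module $J=\Hom_E(V_2,V\otimes V_1)$ is
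invertible, and $\gamma\cdot f=\gamma\circ f\circ\pi(\gamma)^{-1}$ makes it an
$\ee$-module.

\smallskip\noindent
{\em Exactness at $\EB(S,Q)$}: The normal structure underlying $\tau_V$ is induced, so
$\res\circ\cpr=0$. Suppose that $\res[A,\tau]=0$. By \ref{basics}(b), $A=\End_S(V)$,
and each $\tau(q)$ differs by an inner automorphism from conjugation by a
$q$-semilinear automorphism of $V$. Thus $\tau(q)$ is itself conjugation by such an
automorphism $g$, which is unique up to $\U(S)$. The pairs $(g,q)$ form an extension
$\ee$ for which $V$ is a module, and $[A,\tau]=\cpr(-[\ee])$.

\smallskip\noindent
{\em The virtually free case}: Let $\Omega$ be the set of cosets of a free subgroup of
finite index. Given $\ee$, take $b$ as in Lemma \ref{cocycle}. On the free $S$-module
with basis $(e_i)_{i\in\Omega}$, put
\[
\gamma\cdot se_i=\big(\gamma\,b(q,i)^{-1}\big)\,{}^qs\,e_{qi},\qquad q=\pi(\gamma),
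\]
where $\gamma\,b(q,i)^{-1}\in\U(S)$. The identity satisfied by $b$ shows that this is
an $\ee$-module. Hence $\Ho^2_{\mathrm f}=\Ho^2$.

\smallskip\noindent
{\em Exactness at $\XB(S,Q)$}: Let $Q$ be virtually free and $t[A,\sigma]=0$. The
order of each finite subgroup divides $N=|\Omega|$. By Theorem \ref{size}, the Azumaya
algebra $\M_N(A)$ is equivariant, and it has the same class as $A$ in $\XB(S,Q)$.
\end{proof}

Let $T|S$ be a Galois extension of commutative rings to which the action of each member
of $Q$ extends, and let $G$ be the group of pairs consisting of a member of $Q$ and such
an extension. As in \cite{H}, $\XB(T|S;G,Q)$ denotes the kernel of
$\XB(S,Q)\to\XB(T,G)$, and $\EB(T|S;G,Q)$ its preimage in $\EB(S,Q)$.

\begin{cor}\label{eight}
If $Q$ is virtually free, the first four terms of \eqref{seven} extend to an exact
sequence
\[
\cdots\to\Ho^2(Q,\U(S))\to\EB(T|S;G,Q)\to\XB(T|S;G,Q)\to\Ho^3(Q,\U(S))
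\stackrel{\inf}\longrightarrow\Ho^3(G,\U(T)).
\]
\end{cor}

\begin{proof}
Exactness at $\Ho^3(Q,\U(S))$ holds for every $Q$ \cite[Theorem 15.1]{H}. At the other
terms it follows from Theorem \ref{exact} by restriction.
\end{proof}

\begin{thm}\label{converse}
If $Q$ is not virtually free, there is a field $K$ with a faithful $Q$-action that
admits no injective homomorphism $\Ho^2(Q,\U(K))\to\EB(K,Q)$. Since $\Pic(K)=0$, neither
the terms of \eqref{seven} nor, with $T=S=K$, those of Corollary \ref{eight} can form
an exact sequence.
\end{thm}

\begin{proof}
In the notation of Subsection \ref{generic}, $\Ho^2(Q,Z)$ is the cokernel of
$\Hom_Q(C_1,Z)\to\Hom_Q(Z,Z)$. Let $\beta$ be the class of the identity. If $N\beta=0$
for some $N\ge1$, then multiplication by $N$ on $Z$ extends to a $Q$-linear map
$\varphi\colon C_1\to Z$, and \eqref{congr} holds for every $n$. By Proposition
\ref{tree} and Corollary \ref{perm}, $Q$ would be virtually free. So $\beta$ has
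infinite order. By Proposition \ref{retract}, the same is true of
$i_*\beta\in\Ho^2(Q,\U(K_2))$. But $\EB(K_2,Q)$ is a torsion group by Lemma
\ref{saltman}.
\end{proof}

\begin{rema}
Consider the single condition that the kernel of $t$ be the image of $\res$ for all
rings $S$. For finitely generated $Q$ it is equivalent to virtual freeness. For other
groups, Theorem \ref{exact} gives a sufficient condition and Corollary \ref{kernel} a
necessary one, and we do not decide the cases in between.
\end{rema}

\section{Crossed Brauer group and generalized crossed Brauer group}

\subsection{The generalized crossed Brauer group}

A bimodule $M$ between Azumaya algebras has {\em grade} $x\in Q$ if $ms={}^x\!s\,m$ for
$m\in M$ and $s\in S$. A {\em generalized $Q$-normal Azumaya algebra} is an Azumaya
algebra $A$ together with invertible $(A,A)$-bimodules $M_x$ of grade $x$, for
$x\in Q$, such that $M_x\otimes_AM_y\cong M_{xy}$. Two of these, $(A,M_x)$ and
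$(B,M'_x)$, are equivalent if there is an invertible $(A,B)$-bimodule $P$ of grade $1$
with $M_x\otimes_AP\cong P\otimes_BM'_x$ for all $x$. Under the tensor product the
classes form the {\em generalized crossed Brauer group} $\GB(S,Q)$, written
$k\mathcal Rep(Q,\mathcal B_{S,Q})$ in \cite{H}. There is an exact sequence
\begin{equation}\label{FWseq}
0\to\Ho^1(Q,\Pic(S))\to\GB(S,Q)\to\B(S)^Q .
\end{equation}
For $\alpha\in\Aut(A)$, let $A_\alpha$ be $A$ with the right action twisted by $\alpha$.
Taking $M_x=A_\alpha$, where $\alpha$ represents $\sigma(x)$, defines an injective
homomorphism $\theta\colon\XB(S,Q)\to\GB(S,Q)$. See \cite[Theorem 3.3]{FW} and
\cite[Theorem 8.10(i)]{H}.

Call $S$ {\em finite-dimensional} if its maximal spectrum is a noetherian space of
finite dimension. Examples are the semilocal rings and the noetherian rings of finite
Krull dimension.

\begin{thm}\label{torsion}
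If $Q$ is finitely generated or $S$ is finite-dimensional, then $\theta$ maps
$\XB(S,Q)$ isomorphically onto the torsion subgroup of $\GB(S,Q)$.
\end{thm}

For finite $Q$ the outer terms of \eqref{FWseq} are torsion groups, so we recover the
theorem of Fr\"ohlich and Wall that $\theta$ is then bijective. We prove Theorem
\ref{torsion} after Proposition \ref{root}.

\begin{lem}\label{criterion}
The class of $(A,M_x)$ lies in the image of $\theta$ if and only if there is an
$A$-progenerator $P$ with $M_x\otimes_AP\cong P$, as left $A$-modules, for all $x\in Q$.
\end{lem}

\begin{proof}
A progenerator $P$ is an invertible $(A,B)$-bimodule for the Azumaya algebra
$B=\End_A(P)^{\mathrm{op}}$. Put $M'_x=P^{-1}\otimes_AM_x\otimes_AP$. Every
representative of the given class has the form $(B,M'_x)$. Now $M_x\otimes_AP\cong P$
if and only if $M'_x\cong B$ as a left module. This means that $M'_x\cong B_\alpha$ for
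an automorphism $\alpha$ of $B$ extending the action of $x$ on $S$. Finally,
$B_\alpha\otimes_BB_{\alpha'}\cong B_{\alpha\alpha'}$, and the bimodule $B_\alpha$
determines the class of $\alpha$ in $\Out(B)$ \cite[II.5]{Ba}. So these $\alpha$, if
they exist for all $x$, form a normal structure.
\end{proof}

\subsection{An invariant progenerator}

We use the following results of Serre and Bass \cite[IV.2, IV.3 and IX.4]{Ba}. The
elements of rank zero in $K_0(S)$ are nilpotent. If the maximal spectrum of $S$ is
noetherian of dimension at most $\delta$, then:
\begin{enumerate}
\item[(K1)] any product of $\delta+1$ elements of rank zero in $K_0(S)$ vanishes;
\item[(K2)] an element of $K_0(S)$ of constant rank $>\delta$ is the class of a module;
\item[(K3)] if $A$ is a finite $S$-algebra and $P$ is a finitely generated projective
$A$-module that is free of rank $>\delta$ at each maximal ideal of $S$, then
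$P\oplus A^s\cong P'\oplus A^s$ implies $P\cong P'$.
\end{enumerate}
An element of $K_0(S)$ of constant positive rank comes from an element of the same rank
over a finitely generated subring. By (K2), for any $S$, all its sufficiently large
multiples are thus classes of modules.

\begin{prop}\label{root}
Let $A$ be an Azumaya algebra, let $I\subseteq Q$ and, for $x\in I$, let $M_x$ be an
invertible $(A,A)$-bimodule of grade $x$. Suppose that $A^{\otimes n}=\End_S(W)$ for
some $n\ge1$ and an $S$-progenerator $W$, and that
\[
M_x^{\otimes n}\otimes_{A^{\otimes n}}W\cong W\qquad(x\in I)
\]
as left $A^{\otimes n}$-modules. If $I$ is finite or $S$ is finite-dimensional, there
is an $A$-progenerator $P$ with $M_x\otimes_AP\cong P$ for all $x\in I$.
\end{prop}

\begin{proof}
The statement is invariant under Morita equivalence, so we may assume that $A$ has
constant degree $d$. Let $\Phi_x=M_x\otimes_A-$, and write ${}^xV$ for the base change
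of an $S$-module $V$ along $x$. Since $M_x$ is invertible of grade $x$,
\begin{equation}\label{semi}
\Phi_x(P\otimes V)\cong\Phi_xP\otimes{}^xV,\qquad
\Hom_A(\Phi_xP,\Phi_xP')\cong{}^x\Hom_A(P,P').
\end{equation}
The same formulas hold for $M_x^{\otimes n}$ over $A^{\otimes n}$.

\smallskip\noindent
{\em Step 1: two identities.} Let $p$ and $p_x=\Phi_xp$ be the classes of the left
modules $A$ and $M_x$ in $K_0(A)$. Let $m$ and $m_x$ be their classes in $K_0(S)$. Both
have rank $d^2$, because $\End_A(M_x)$ has rank $d^2$ by \eqref{semi}. Let
$u\in K_0(S)$ be the class of $\Hom_{A^{\otimes n}}(W,A^{\otimes n})$, which has rank
$d^n$. We claim that
\begin{equation}\label{two}
m\,p_x=m_x\,p,\qquad {}^xu\;m^n=u\;m_x^n .
\end{equation}
Indeed, left multiplication by the Goldman element on $M_x\otimes A$ intertwines the
actions of $A$ on the two factors, which gives the first identity. By Morita theory,
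$m^n=[W]u$. By \eqref{semi} and the hypothesis on $W$, the class of
$\Hom_{A^{\otimes n}}(W,M_x^{\otimes n})$ is ${}^xu$, whence $m_x^n=[W]\,{}^xu$. This
gives the second.

\smallskip\noindent
{\em Step 2: an invariant class.} For $x\in I$, consider the ideal of $K_0(S)$ generated
by the elements
\begin{equation}\label{four}
u-d^n,\qquad{}^xu-d^n,\qquad m-d^2,\qquad m_x-d^2
\end{equation}
of rank zero. Under either hypothesis there is an integer $k\ge1$, independent of $x$,
such that the $k$th power of this ideal vanishes. To control denominators uniformly in
$x$, we calculate in a universal ring. Put
\[
U=d^n+y_1,\qquad U'=d^n+y_2,\qquad E=d^2+y_3,\qquad E'=d^2+y_4 .
\]
Let $\Lambda$ be the quotient of $\ZZ[y_1,\dots,y_4]$ by $(y_1,\dots,y_4)^k$ and the
relation $U'E^n=UE'^n$. Let $Y$ be the $\Lambda$-module with generators $\eta,\eta'$ and
the relation $E\eta'=E'\eta$.

Let $g\in\QQ[y]$ be the truncation in degrees $<k$ of the binomial series
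$(1+y/d^n)^{-1/n}$. In $\Lambda\otimes_\ZZ\QQ$ the elements $U,U',E,E'$ are units, and
$g(y_1)^nU=d^n=g(y_2)^nU'$. Hence $g(y_2)E'/E$ and $g(y_1)$ have the same $n$th power.
Both are congruent to $1$ modulo a nilpotent ideal of a $\QQ$-algebra, so they are
equal. Thus $g(y_2)\eta'=g(y_1)\eta$ in $Y\otimes_\ZZ\QQ$. Consequently there is an
integer $a>0$ such that $h=ag$ has integer coefficients and
\[
h(y_2)\eta'=h(y_1)\eta\quad\text{in }Y.
\]
By \eqref{two}, we may send $y_1,\dots,y_4$ to the elements \eqref{four} and
$\eta,\eta'$ to $p,p_x$. The element $z=h(u-d^n)\in K_0(S)$ has constant rank $a$, does
not depend on $x$, and satisfies
\[
\Phi_x(zp)={}^xz\,p_x=zp\quad\text{in }K_0(A)\qquad(x\in I).
\]

\smallskip\noindent
{\em Step 3: an invariant module.} A large multiple of $z$ is the class of an
$S$-progenerator $V$. Put $P=A\otimes V$. By Step 2, $P'=\Phi_xP$ satisfies
$P\oplus A^s\cong P'\oplus A^s$ for some $s$ depending on $x$. If $S$ is
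finite-dimensional, we take $V$ of rank $>\delta$, and (K3) gives $P'\cong P$ for all
$x\in I$.

Suppose instead that $I$ is finite. Since $P$ and $P'$ are generators, $A^s$ is a
direct summand of both $P^j$ and $P'^j$ for all large $j$. Then
$P\oplus P^j\cong P'\oplus P^j$, and by induction $P^{2j}\cong P'^j\oplus P^j$. By
symmetry, $P'^{2j}\cong P^j\oplus P'^j$. Hence $\Phi_x(P^{2j})\cong P^{2j}$, and a single
$j$ serves for all $x\in I$.
\end{proof}

\begin{rema}
The use of $K_0\otimes\QQ$ to construct projective modules goes back to Bass
\cite[IX.4]{Ba}. The normalization by a root in Step 2 resembles that in the definition
of the Chern character of a twisted sheaf, cf. \cite{Yo}.
\end{rema}

\begin{proof}[Proof of Theorem \ref{torsion}]
By Lemma \ref{saltman}, the image of $\theta$ consists of torsion elements. Suppose that
$n\ge1$ annihilates the class of $(A,M_x)$. An equivalence between
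$(A^{\otimes n},M_x^{\otimes n})$ and the unit object is an invertible
$(A^{\otimes n},S)$-bimodule $W$ such that $M_x^{\otimes n}\otimes_{A^{\otimes n}}W$ is
isomorphic to $W$ with its right $S$-action twisted by $x$. So the hypothesis of
Proposition \ref{root} holds. Apply the proposition with $I=Q$ if $S$ is
finite-dimensional, and with a finite generating set $I$ otherwise. The $x\in Q$ with
$M_x\otimes_AP\cong P$ form a subgroup, which is therefore all of $Q$. Lemma
\ref{criterion} completes the proof.
\end{proof}

Theorem \ref{torsion} and \eqref{FWseq} identify the kernel of $\XB(S,Q)\to\B(S)$ with
$\Ho^1(Q,\Pic(S))_{\mathrm{tors}}$. Together with Theorem \ref{exact}, this gives a
sequence of Chase--Harrison--Rosenberg type.

\begin{cor}
Let $Q$ be virtually free, and suppose that $Q$ is finitely generated or $S$ is
finite-dimensional. The first four terms of \eqref{seven} extend to an exact sequence
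\[
\cdots\to\Ho^2(Q,\U(S))\to\ker\big(\EB(S,Q)\to\B(S)\big)\to
\Ho^1(Q,\Pic(S))_{\mathrm{tors}}\to\Ho^3(Q,\U(S)).
\]
\end{cor}

\subsection{Weakly normal Brauer classes}

Let $\xi=[A]\in\B(S)^Q$ and let $n\ge1$ annihilate $\xi$. Choose a progenerator $W$ with
$A^{\otimes n}=\End_S(W)$ and, for each $x\in Q$, an invertible $(A,A)$-bimodule $M_x$ of
grade $x$. By Morita theory,
\[
M_x^{\otimes n}\otimes_{A^{\otimes n}}W\cong W\otimes L_x
\]
for a unique $L_x\in\Pic(S)$, a group that we write additively. Any other choice of
$M_x$ has the form $J\otimes M_x$ with $J\in\Pic(S)$, and it adds $nJ$ to $L_x$. In
particular, comparing $M_x\otimes_AM_y$ with $M_{xy}$ shows that $L_x+{}^xL_y-L_{xy}$
lies in $n\Pic(S)$. Any other choice of $W$ has the form $W\otimes L$, and it adds
${}^xL-L$ to $L_x$. Thus $x\mapsto L_x$ defines a class
\[
o_n(\xi)\in\Ho^1\big(Q,\Pic(S)/n\Pic(S)\big).
\]
The data can be transported along a Morita equivalence, so this class depends only on
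$\xi$ and $n$.

\begin{thm}\label{weak}
Suppose that $Q$ is finitely generated or $S$ is finite-dimensional. A class
$\xi\in\B(S)^Q$ contains a weakly $Q$-normal Azumaya algebra if and only if
$o_n(\xi)=0$ for some $n\ge1$ that annihilates $\xi$.
\end{thm}

\begin{proof}
Let $A$ be a weakly normal representative, which we may take of constant degree $d$.
Take $W$ from Lemma \ref{saltman}, and $M_x=A_\alpha$ for an extension $\alpha$ of $x$.
The map $a\otimes w\mapsto a\,\alpha(w)$ is an isomorphism
$M_x^{\otimes d}\otimes_{A^{\otimes d}}W\to W$. Hence $o_d(\xi)=0$.

Conversely, if $o_n(\xi)=0$, we can change $W$ and the $M_x$ so that all the $L_x$
vanish. Apply Proposition \ref{root}, with $I=Q$ or with a finite generating set $I$. As
in the proof of Lemma \ref{criterion}, each $x\in I$ extends to an automorphism of
$\End_A(P)^{\mathrm{op}}$. Hence so does each $x\in Q$.
\end{proof}

\section{Examples}

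\subsection{Examples of groups}

By Theorem \ref{size}, the size $N=1$ always suffices if and only if $Q$ is free. For
$Q=\mathrm{PSL}_2(\ZZ)$ the sizes that always suffice are the multiples of $6$.

For $Q=\ZZ^2$ every Teichm\"uller class vanishes, since $Q$ has cohomological dimension
two. Nevertheless, Corollary \ref{kernel} provides two commuting automorphisms of the
field $K_2$ that extend to the quaternion algebra $A_2$, but that have no commuting
extensions to any $\M_N(A_2)$.

The group $\bigoplus_\ell\ZZ/\ell$, where $\ell$ ranges over the primes, is an ascending
union of finite groups, and so it acts on a tree with finite stabilizers. It satisfies
the condition of Corollary \ref{kernel} and is not virtually free.

\subsection{The hypotheses of Theorem \ref{torsion}}

If $Q=\ZZ$ acts trivially, then $\GB(S,Q)$ contains $\Ho^1(Q,\Pic(S))=\Pic(S)$. So
$\GB(S,Q)$ need not be a torsion group, and $\theta$ need not be onto.

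Next, let $X$ be the one-point compactification of the disjoint union of the real
projective spaces $\mathbb RP^{2i}$, $i\ge1$, and let $S$ be the ring of continuous
complex functions on $X$. Let $L_i$ be the complexified tautological line bundle on
$\mathbb RP^{2i}$, extended trivially to $X$. Let $Q=\bigoplus_{i\ge1}\ZZ/2$ act
trivially on $S$. Sending the $i$th generator to $L_i$ defines an element of order two
in $\Hom(Q,\Pic(S))\subseteq\GB(S,Q)$.

If this element were in the image of $\theta$, Lemma \ref{criterion} would give a vector
bundle $P$ of positive rank with $L_i\otimes P\cong P$ for all $i$. Near the point at
infinity, $P$ is trivial of some rank $r>0$. So $r([L_i]-1)=0$ in $K(\mathbb RP^{2i})$
for all large $i$. This is impossible, since $[L_i]-1$ has order $2^i$
\cite[Theorem 7.3]{Ad}. Thus Theorem \ref{torsion} fails when both hypotheses are
dropped.

\subsection{An invariant Brauer class that is not weakly normal}\label{counter}

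Let $Q=\ZZ/2$ interchange the two spheres $a$ and $b$ of $S^2\vee S^2$. Attach a
$3$-cell along a map of class $2a-2b$, and a second one along the translate of that map.
The action extends to the resulting complex $X$, and
$\Ho^3(X,\ZZ)\cong\ZZ\oplus\ZZ/2$. Let $S$ be the ring of continuous complex functions
on $X$. By Serre's theorem \cite[Section 1]{Gr}, $\B(S)$ is the torsion subgroup of
$\Ho^3(X,\ZZ)$. Hence $\B(S)^Q=\B(S)=\ZZ/2$.

An Azumaya algebra $A$ of degree $d$ corresponds to a $\mathrm{PGL}_d(\CC)$-bundle. Its
Brauer class is the Bockstein of the obstruction $w\in\Ho^2(X,\ZZ/d)$ to lifting that
bundle to $\mathrm{SL}_d(\CC)$. If $A$ is weakly normal, the bundle is isomorphic to its
translate, so $w(a)=w(b)$. Then $w$ is the reduction of an integral cocycle, and
$[A]=0$. So the nonzero invariant class contains no weakly normal algebra.

This contradicts \cite[Corollary 4.21 and Theorem 8.10(iv)]{H}, which we have not used.
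The proof there identifies the endomorphism algebra of
$\bigoplus_yJ_{x,y}\otimes M_{xy}$ with that of $\bigoplus_yM_y$, for certain invertible
modules $J_{x,y}$. This is legitimate when $J_{x,y}$ does not depend on $y$, but not in
general. Theorem \ref{weak} gives the corrected statement.

\end{document}
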